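\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hp}{\mathbb H^+}
\newcommand{\Hm}{\mathbb H^-}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\ab}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Constructing all measures with given moments\\ from one entire function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuznetsov attached to an entire function $f$ a family of measures with identical moments, and asked when this construction reproduces the Nevanlinna parametrization. We determine exactly the functions $f$ for which the moments are identical. We then answer the question whenever the zeros $z_n$ of $f$ approach the real axis no faster than a power of $|z_n|$. All solutions of the moment problem are obtained if and only if $\sum\im z_n=\infty$ and $f$ satisfies Jensen's inequality for every Jensen measure on the real line. The power rate cannot be replaced by a faster one. We deduce a test of Carleman type, which is sharp for every order of growth in $(0,1)$, and we find the exact shape of the regions for the zeros that guarantee a positive answer.
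\end{abstract}

\section{Introduction}

Suppose that more than one positive measure on $\R$ has the moments $s_0,s_1,s_2,\dots$. We recall from \cite{Akh} how these measures are described. A \emph{Pick function} is an analytic map of the upper half-plane $\Hp$ into itself. Let $\overline\cP$ consist of the Pick functions and the constants in $\R\cup\{\infty\}$. There are real entire functions $A,B,C,D$ of minimal exponential type such that
\begin{equation}\label{nev}
\int_\R\frac{\nu(dx)}{x-z}=-\frac{A(z)\phi(z)-C(z)}{B(z)\phi(z)-D(z)},\qquad z\in\Hp,
\end{equation}
is a one-to-one correspondence between $\phi\in\overline\cP$ and the measures $\nu$ with moments $s_n$. The orthonormal polynomials $P_n$ satisfy
\begin{equation}\label{K0}
K_0(z,\zeta):=\sum_{n\ge0}P_n(z)P_n(\bar\zeta)=\frac{B(z)D(\bar\zeta)-D(z)B(\bar\zeta)}{z-\bar\zeta}.
\end{equation}
For fixed $z$, the values of \eqref{nev} fill a closed disk of radius $1/(2K_0(z,z)\im z)$.

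Kuznetsov \cite{Kuz} started from the other end. His class $\cM$ consists of the entire functions $f(z)=f(0)\prod(1-z/z_n)$, $z_n\in\Hp$, such that $z^k/f(z)\to0$ as $z\to\infty$ in the closed lower half-plane, for every $k$. Let $\cP_b$ be the set of Pick functions that extend continuously to $\R$ and have relatively compact range in $\Hp$. Write $f=b-id$ with $b,d$ real entire. He proved that for $f\in\cM$ the densities
\begin{equation}\label{mu}
\mu(x;\phi)=\frac{\im\phi(x)}{\pi|d(x)-\phi(x)b(x)|^2},\qquad\phi\in\cP_b,
\end{equation}
have the same moments and obey a formula like \eqref{nev}. He says that $f$ is in \emph{Case I} if the functions $B,D$ of this moment problem are linear combinations of $b,d$, and in \emph{Case II} otherwise. He showed that both cases occur and asked which properties of $f$ separate them.

By standard arguments (Proposition \ref{equiv}), Case I means that the polynomials are dense in a de Branges space. Density in such spaces was studied by Baranov \cite{Bar}, who gave conditions on the zeros and continued earlier work of Akhiezer and Gurarii. The problem can also be transferred to a discrete measure on the zeros of $b$. There it is governed by the criterion of Borichev and Sodin \cite{BS1}, which requires testing a series for every divisor of $b$ in the Hamburger class; see also \cite{ABB}. More generally, an entire function of minimal type in a weighted space need not be a limit of polynomials; see \cite{Bor} and the recent example \cite{AI}.

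Our aim is an answer in terms of $f$ itself. Theorem \ref{t1} replaces the hypothesis $f\in\cM$ by a necessary and sufficient one, and allows every $\phi\in\overline\cP$. Theorem \ref{t2}, the main result, characterizes Case I when $\im z_n$ is bounded below by a negative power of $|z_n|$. It has a simple consequence. Suppose that such a function satisfies $\log|f(z)|\le O(|z|^\alpha)$ with $0<\alpha<1$, and that
\[
\sum_{n\ge1}s_{2n}^{-\alpha/(2n)}=\infty .
\]
Then it is in Case I exactly when $\sum\im z_n=\infty$. For $\alpha=1$ the displayed condition would be Carleman's condition for determinacy.

Our proof borrows the extreme point argument of de Branges \cite{dB1}. Harmonic measure was brought into the Bernstein problem by Benedicks, Koosis, Levin, and Borichev and Sodin; see \cite{BS2}, where intervals of power length play the part of our disks. Duality with Jensen measures is familiar from other problems on weighted spaces \cite{Kha}. To our knowledge the criterion of Theorem \ref{t2}, the Carleman-type test and their sharpness are new. Special cases of Theorems \ref{t3} and \ref{t5} may overlap with \cite{Bar,Bor}. For zeros that approach $\R$ faster than every power we prove that our criterion is false, and we have no substitute more explicit than \cite{BS1}.

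Section \ref{results} contains the two general theorems. Section \ref{explicit} gives the explicit tests and the examples showing that they cannot be improved.

\section{Results}\label{results}

We write $\bar f(z)=\overline{f(\bar z)}$, $\Theta=f/\bar f$ and $\ab z=2+|z|$. The lower half-plane is $\Hm$, and $H^p$ is the Hardy space of $\Hp$.

\begin{definition}
The class $\cN$ consists of the entire functions $f$ without real zeros such that $|f|<|\bar f|$ in $\Hp$ and $z^n/\bar f\in H^2$ for all $n\ge0$.
\end{definition}

This class contains $\cM$. It is strictly larger, since it is closed under multiplication by $e^{iz}$.

\begin{theorem}\label{t1}
Let $f=b-id$ be an entire function without real zeros.
\begin{itemize}
\item[(i)] The densities \eqref{mu} have finite moments independent of $\phi\in\cP_b$ if and only if $f\in\cN$.
\item[(ii)] If $f\in\cN$, there are real entire functions $a,c$ with $ad-bc=1$ such that, for every $\phi\in\overline\cP$, the formula
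\begin{equation}\label{param}
\int_\R\frac{\mu_\phi(dx)}{x-z}=-\frac{a(z)\phi(z)-c(z)}{b(z)\phi(z)-d(z)},\qquad z\in\Hp,
\end{equation}
defines a positive measure with moments $s_n=\frac1\pi\int x^n|f(x)|^{-2}dx$. For $\phi\in\cP_b$ it has density \eqref{mu}.
\end{itemize}
\end{theorem}

\begin{proof}
The substitution $w=(1+i\phi)/(1-i\phi)$ maps $\overline\cP$ onto the closed unit ball of $H^\infty$, and $\|w\|_\infty<1$ for $\phi\in\cP_b$. Since $b\phi-d=i(\bar f-wf)/(1+w)$, on $\R$ we have
\begin{equation}\label{muw}
\mu(x;\phi)=\frac1{\pi|f|^2}\re\frac{1+w\Theta}{1-w\Theta}=\frac1{\pi|f|^2}+\frac2\pi\re\chi,\qquad
\chi=\frac{w}{\bar f^2(1-w\Theta)} .
\end{equation}

Let $f\in\cN$ and $\|w\|_\infty<1$, and let $\mu_\phi$ have density \eqref{muw}. Then $z^n\chi\in H^1$ for all $n$. Hence $\mu_\phi$ has moments $s_n$, and its Cauchy transform in $\Hp$ is $I+2i\chi$, where
\[
I(z)=\frac1\pi\int_\R\frac{dx}{|f(x)|^2(x-z)} .
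\]
The jump of $I$ across $\R$ is $2i/(f\bar f)$. So the function $g$, equal to $-fI$ in $\Hm$ and to $-fI+2i/\bar f$ in $\Hp$, is entire. In $\Hp$ we have $\bar g=-\bar fI$. Therefore
\begin{equation}\label{mob}
g\bar f-f\bar g=2i,\qquad I+2i\chi=-\frac{\bar g-wg}{\bar f-wf}.
\end{equation}
With $g=a-ic$, these identities are $ad-bc=1$ and \eqref{param}. If $\|w\|_\infty=1$, apply this to $rw$ and let $r\uparrow1$. The measures obtained have the same moments of all orders, so a subsequence converges weakly to a measure with these moments. The Cauchy transforms converge because $|w\Theta|<1$ in $\Hp$. This proves (ii) and sufficiency in (i).

Conversely, assume that the moments are finite and independent of $\phi$. Take $w=\varepsilon e^{itz}$ with $|\varepsilon|<1$ and $t\ge0$. Comparing total masses in \eqref{muw} gives
\[
\re\sum_{k\ge1}\varepsilon^k\int_\R e^{iktx}\psi_k(x)\,dx=0,\qquad\psi_k=\Theta^{k-1}/\bar f^2 .
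\]
Every coefficient of this power series vanishes, for every $t\ge0$. Thus $\psi_k$ agrees on $\R$ with an $H^1$ function. As $\psi_k$ is meromorphic and has no real poles, the two agree in $\Hp$ as well. The case $k=1$ gives $1/\bar f\in H^2$, and finiteness of the moments gives $z^n/\bar f\in H^2$. The Poisson formula gives $|\psi_k(z)|\le s_0/\im z$ for all $k$, so $|\Theta|\le1$ in $\Hp$. Finally, $\Theta$ is not a unimodular constant, since $\int\Theta|f|^{-2}dx=\int\psi_1\,dx=0$.
\end{proof}

\begin{remark}
The direct part of this proof is the argument of \cite{Kuz} in the language of $H^1$. It can also be extracted from \cite{dB2}. The converse shows that no weaker hypothesis is possible.
\end{remark}

For $f\in\cN$ let $\cH$ be the de Branges space of entire functions $G$ with $G/\bar f,\ \bar G/\bar f\in H^2$, normed by $\|G\|^2=\frac1\pi\int|G/f|^2dx$. It contains the polynomials. Its reproducing kernel is \cite[Theorem 19]{dB2}
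\begin{equation}\label{K}
K(z,\zeta)=\frac{b(z)d(\bar\zeta)-d(z)b(\bar\zeta)}{z-\bar\zeta},\qquad K(z,z)=\frac{|\bar f(z)|^2-|f(z)|^2}{4\im z}.
\end{equation}

\begin{proposition}\label{equiv}
For $f\in\cN$ the following are equivalent: {\rm(i)} $f$ is in Case I; {\rm(ii)} every measure with moments $s_n$ is one of the $\mu_\phi$; {\rm(iii)} the polynomials are dense in $\cH$.
\end{proposition}

\begin{proof}
The closure of the polynomials has reproducing kernel $K_0$, so (iii) means $K_0=K$. By \eqref{K0} and \eqref{K} this implies (i). If (i) holds, then $K_0$ is a nonzero multiple of $K$. The closure then contains every $K(\cdot,\zeta)$, which gives (iii).

By \eqref{mob} and \eqref{K}, the values of \eqref{param} at $z$ fill a closed disk of radius $1/(2K(z,z)\im z)$. It lies inside the disk filled by \eqref{nev}. So (ii) implies $K_0(z,z)=K(z,z)$ in $\Hp$, and hence (iii). If (iii) holds, the disks coincide. Solving \eqref{mob} for $w$ then assigns to each solution of the moment problem an analytic function with $|w|\le1$, which is (ii).
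\end{proof}

In Case I the function $f$ is a combination of $B$ and $D$. We may therefore restrict attention to the class $\cN_0$ of functions in $\cN$ that have minimal exponential type. From now on $C$ and $c$ denote positive constants.

Let $f\in\cN_0$. We use the following standard facts \cite{Lev,dB2}. The function $f$ has infinitely many zeros $z_n=x_n+iy_n$, with counting function $O(r)$, and $\Theta$ is a Blaschke product. The subharmonic function
\[
u(z)=\log\max\{|f(z)|,|\bar f(z)|\}
\]
is the Poisson integral of $\log|f(x)|$ in each half-plane. On the real axis
\[
K(x,x)=|f(x)|^2p(x),\qquad p(x)=\frac{d}{dx}\arg f(x)=\sum_n\frac{y_n}{|x-z_n|^2}.
\]

\begin{definition}
A function $f\in\cN_0$ is \emph{tempered} if $y_n\ge c\ab{z_n}^{-N}$ for some $c>0$, some $N\ge0$ and all $n$.
\end{definition}

Let $f$ be tempered. Splitting the sum for $p$ at $|z_n|=2\ab x$, and applying the reproducing property to $z^n$, we get
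\begin{equation}\label{p}
c\ab x^{-2}\le p(x)\le C\ab x^{N+1},\qquad x^{2n}\le s_{2n}\,p(x)|f(x)|^2 .
\end{equation}
So $|f(x)|$ grows faster than every power of $|x|$. By the Poisson formula, $u(z)\ge n\log\ab z-C_n$ in $\C$ for every $n$.

\begin{definition}
A \emph{Jensen measure} for $\zeta\in\Hp$ is a probability measure $\sigma$ on $\R$ such that $\int\log\ab x\,d\sigma<\infty$ and $\log|Q(\zeta)|\le\int\log|Q|\,d\sigma$ for all polynomials $Q$. We say that $f$ has \emph{property} (J) if
\[
\log|\bar f(\zeta)|\le\int_\R\log|f|\,d\sigma
\]
for every $\zeta\in\Hp$ and every Jensen measure $\sigma$ for $\zeta$.
\end{definition}

The Poisson measure of $\zeta$ is a Jensen measure, and it gives equality. Thus (J) says that the Poisson measure minimizes $\int\log|f|\,d\sigma$. We can now state the main result.

\begin{theorem}\label{t2}
A tempered function $f$ is in Case I if and only if $\sum y_n=\infty$ and $f$ has property {\rm(J)}.
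\end{theorem}

We need two lemmas.

\begin{lemma}\label{fatou}
Let $f\in\cN_0$ and $\inf_\R|f|>0$. Suppose that polynomials $Q_k$ converge pointwise to $\bar f$ and satisfy $\log|Q_k(x)|\le C(\log^+|f(x)|+\log\ab x)$ on $\R$. Then $f$ has property {\rm(J)}.
\end{lemma}

\begin{proof}
We may assume that $\int\log|f|\,d\sigma<\infty$. The majorant is then $\sigma$-integrable, and Fatou's lemma applies to $\log|Q_k(\zeta)|\le\int\log|Q_k|\,d\sigma$.
\end{proof}

\begin{lemma}\label{key}
Let $f$ be tempered and in Case II, with $\sum y_n=\infty$. Then there are a domain $\Omega$, the complement of a locally finite family of disjoint closed disks centred on $\R$, and a zero-free analytic function $\Phi=\bar\Phi$ on a neighbourhood of the closure of $\Omega$, such that:
\begin{itemize}
\item[(i)] $|\Phi|\le1$ in $\Omega$, and $z^k\Phi(z)$ is bounded in $\Omega$ for every $k$;
\item[(ii)] $v=u+\log|\Phi|$ satisfies $v\le0$ on $\partial\Omega$ and $\sup_\Omega v=\infty$.
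\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the zeros of $b$.} Let $\Lambda$ be the set of zeros of $b$; they are real and simple. After multiplying $f$ by a unimodular constant, we may assume that $\{K(\cdot,\lambda)\}_{\lambda\in\Lambda}$ is an orthogonal basis of $\cH$ \cite[Theorem 22]{dB2}. For $\lambda\in\Lambda$ we have
\[
|b'(\lambda)|=|f(\lambda)|p(\lambda),\qquad K(\lambda,\lambda)=b'(\lambda)^2/p(\lambda).
\]
The integral of $p$ between consecutive points of $\Lambda$ is $\pi$. By \eqref{p} and temperedness, the distance from $\lambda$ to the rest of $\Lambda$, and to the zeros of $f\bar f$, is at least $c\ab\lambda^{-N-1}$. Also $\sum\ab\lambda^{-2}<\infty$.

Parseval's identity gives
\[
K(iy,iy)=|b(iy)|^2\sum_{\lambda}\frac1{p(\lambda)(\lambda^2+y^2)} .
\]
Since $|b|\le|\bar f|$ in $\Hp$, it follows that $y(1-|\Theta(iy)|^2)\le4\sum1/p(\lambda)$. Keeping $m$ factors of $\Theta$, we see that the lower limit of the left side as $y\to\infty$ is at least $4(y_1+\dots+y_m)$. Hence
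\begin{equation}\label{div}
\sum_{\lambda\in\Lambda}1/p(\lambda)=\infty .
\end{equation}

\emph{Step 2: a small annihilating sequence.} Call $\gamma=(\gamma_\lambda)_{\lambda\in\Lambda}$ \emph{annihilating} if $\sum\gamma_\lambda Q(\lambda)$ converges absolutely to zero for every polynomial $Q$. Put
\[
\Phi_\gamma(z)=\sum_\lambda\frac{\gamma_\lambda}{z-\lambda},\qquad T_\gamma=b\,\Phi_\gamma .
\]
Then $T_\gamma$ is entire and $T_\gamma(\lambda)=\gamma_\lambda b'(\lambda)$. It has minimal type, because $|T_\gamma(z)|\le C|b(z)|/|\im z|$ and $\log|T_\gamma|$ is subharmonic.

Suppose that $T_\gamma(\xi)=0$. Define $\gamma'_\lambda=\gamma_\lambda/(\lambda-\xi)$ for $\lambda\ne\xi$, and $\gamma'_\xi=\Phi_\gamma(\xi)$ if $\xi\in\Lambda$. Then $T_{\gamma'}=T_\gamma/(z-\xi)$. The sequence $\gamma'$ is annihilating, since
\[
\sum_\lambda\gamma'_\lambda Q(\lambda)=\sum_{\lambda\ne\xi}\gamma_\lambda\frac{Q(\lambda)-Q(\xi)}{\lambda-\xi}=0 .
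\]

By Proposition \ref{equiv}, some nonzero $G\in\cH$ is orthogonal to the polynomials. The sequence $\gamma_\lambda=\overline{G(\lambda)}/K(\lambda,\lambda)$ is annihilating, and
\[
\sum_\lambda|T_\gamma(\lambda)|^2/p(\lambda)=\|G\|^2 .
\]
By \eqref{div}, $T_\gamma$ is not a polynomial, so it has infinitely many zeros. By \eqref{p}, it has at most polynomial growth on $\Lambda$. We can therefore divide out zeros until it decays on $\Lambda$ like any prescribed power. Since $|\gamma_\lambda f(\lambda)|=|T_\gamma(\lambda)|/p(\lambda)$, we obtain a nonzero annihilating sequence with
\[
\sum_\lambda|\gamma_\lambda|W_\lambda<\infty,\qquad W_\lambda:=|f(\lambda)|\ab\lambda^{N+2}.
\]
Taking its real or imaginary part, we may assume that it is real.

\emph{Step 3: an extreme point.} The real annihilating sequences with $\sum|\gamma_\lambda|W_\lambda\le1$ form a symmetric convex set $X\ne\{0\}$. It is weak-star compact, because $\lambda^k/W_\lambda\to0$ for each $k$. Let $\gamma$ be an extreme point of $X$. Then $\sum|\gamma_\lambda|W_\lambda=1$, and the support $\Lambda_1$ of $\gamma$ is infinite.

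We claim that $\Phi=\Phi_\gamma$ has no zeros. If $\Phi(\xi)=0$, then by Step 2 the sequence $\psi_\lambda\gamma_\lambda$ is annihilating, where $\psi_\lambda=\re\,(\lambda-\xi)^{-1}$ is bounded and nonconstant on $\Lambda_1$. Subtracting a constant from $\psi$ and rescaling, we arrange that $\sum\psi_\lambda|\gamma_\lambda|W_\lambda=0$ and $|\psi_\lambda|\le1$. Then $(1\pm\psi)\gamma\in X$, contrary to extremality.

Thus $F=1/\Phi$ is entire, its zeros are the points of $\Lambda_1$, and $F'(\lambda)=1/\gamma_\lambda$. It has exponential type, being the quotient $b/T_\gamma$.

\emph{Step 4: the domain.} For $\lambda\in\Lambda_1$ let $D_\lambda$ be the closed disk with centre $\lambda$ and radius $r_\lambda=\varepsilon\ab\lambda^{-N-2}$. By Step 1 these disks are disjoint for small $\varepsilon$. Moreover, for $z\in D_\lambda$,
\[
\Big|\frac{f'(z)}{f(z)}\Big|+\Big|\frac{\bar f'(z)}{\bar f(z)}\Big|+\Big|\frac{F'(z)}{F(z)}-\frac1{z-\lambda}\Big|\le C\ab\lambda^{N+2}.
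\]
Indeed, differentiate the Hadamard products of genus one logarithmically. There are $O(\ab\lambda)$ zeros $t\neq\lambda$ with $|t|\le2\ab\lambda$, and each contributes $O(\ab\lambda^{N+1})$. The larger zeros contribute $O(\ab\lambda)$ in total.

Integrating along a radius, we find that on $\partial D_\lambda$
\[
e^{u(z)}\le C|f(\lambda)|,\qquad|F(z)|\ge c\,r_\lambda/|\gamma_\lambda| .
\]
Hence $e^u|\Phi|\le C|\gamma_\lambda|W_\lambda\le C$ on the boundary of $\Omega=\C\setminus\bigcup D_\lambda$. The identity $z^k\Phi(z)=\sum\gamma_\lambda\lambda^k/(z-\lambda)$ bounds $|z^k\Phi|$ in $\Omega$ by $\sum|\gamma_\lambda||\lambda|^k/r_\lambda<\infty$.

Finally, $|T_\gamma|\le e^u|\Phi|$, so $T_\gamma$ is bounded on $\partial\Omega$ and therefore on the union of the disks. It is not constant, because
\[
0<|T_\gamma(\lambda)|\le p(\lambda)\ab\lambda^{-N-2}\to0\qquad\text{along }\Lambda_1 .
\]
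By Liouville's theorem $e^u|\Phi|$ is unbounded in $\Omega$. It remains to multiply $\Phi$ by a small positive constant.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}:}
First suppose that $\sum y_n<\infty$. Put $\Theta_m=\prod_{n\le m}(z-z_n)/(z-\bar z_n)$. After multiplying $f$ by a unimodular constant, we have $\Theta=\lim\Theta_m$. The functions
\[
\Theta_{n-1}-\Theta_n=\frac{2iy_n\Theta_{n-1}}{z-\bar z_n}
\]
are orthogonal in $H^2$ and have squared norms $4\pi y_n$. Hence $1-\Theta\in H^2$, that is, $\bar f-f\in\cH$. This nonzero function is orthogonal to every polynomial $Q$, because $\int Q/\bar f\,dx=\int Q/f\,dx=0$. So $f$ is in Case II. This classical obstruction does not depend on temperedness.

Next suppose that $f$ is in Case I. Choose polynomials $G_k$ converging in $\cH$ to $\bar f/(z-\bar z_1)$. They converge pointwise, and $|G_k(x)|^2\le Cp(x)|f(x)|^2$. By \eqref{p}, Lemma \ref{fatou} applies to $Q_k=(z-\bar z_1)G_k$ and gives (J).

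Finally, suppose that $\sum y_n=\infty$ and that $f$ is in Case II. Take $\Omega,\Phi,v$ from Lemma \ref{key}, and let $\omega_\zeta$ be the harmonic measure of $\Omega$ at $\zeta$. Since $\partial\Omega$ is not polar, $\omega_\zeta$ is a probability measure on $\partial\Omega$. Also $V(\zeta)\le\int V\,d\omega_\zeta$ for every function $V$ that is subharmonic near the closure of $\Omega$ and bounded above on $\Omega$ \cite{Ran}. For $V=\log|\Phi|$ this yields
\begin{equation}\label{gap}
\int u\,d\omega_\zeta\le-\log|\Phi(\zeta)|=u(\zeta)-v(\zeta).
\end{equation}
In particular $\int\log\ab z\,d\omega_\zeta<\infty$. Now let $Q$ be a polynomial and take $V=\log|Q^k\Phi|$. Dividing by $k$ and letting $k\to\infty$, we get $\log|Q(\zeta)|\le\int\log|Q|\,d\omega_\zeta$.

Let $\varpi_z$ be the Poisson measure of $z$ on $\R$, which is a point mass if $z$ is real. For $\zeta\in\Omega\cap\Hp$ put
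\[
\sigma_\zeta=\int\varpi_z\,\omega_\zeta(dz).
\]
Then $\int\log|f|\,d\sigma_\zeta=\int u\,d\omega_\zeta<\infty$, so $\int\log\ab x\,d\sigma_\zeta<\infty$. Since $\log|Q(z)|\le\int\log|Q|\,d\varpi_z$, the measure $\sigma_\zeta$ is a Jensen measure for $\zeta$. The function $v$ is continuous, symmetric and unbounded above, so $v(\zeta)>0$ at some $\zeta\in\Omega\cap\Hp$. For this $\zeta$, inequality \eqref{gap} shows that (J) fails.
\hfill$\square$

\medskip

Theorem \ref{t2} shows at once that a product of two tempered functions in Case I is in Case I. Its proof shows that only the order of magnitude of $\log|f|$ matters.

\begin{corollary}\label{comp}
Let $f_1,f_2$ be tempered, each with $\sum y_n=\infty$. If $\log|f_1(x)|/\log|f_2(x)|$ stays between two positive constants for large real $|x|$, then $f_1$ and $f_2$ are in the same case.
\end{corollary}

\begin{proof}
Multiply $f_1,f_2$ by constants so that $u_1,u_2\ge1$. By the Poisson formula, $C^{-1}u_1\le u_2\le Cu_1$ in $\C$. Suppose that $f_1$ is in Case II and $f_2$ is in Case I, and construct $\Omega,v,\sigma_\zeta$ for $f_1$. Property (J) for $f_2$ gives
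\[
v(\zeta)\le u_1(\zeta)\le Cu_2(\zeta)\le C\int u_2\,d\omega_\zeta\le C^2\int u_1\,d\omega_\zeta
\]
in $\Omega\cap\Hp$. By symmetry and continuity this holds throughout $\Omega$. Put $H_t(\zeta)=\int(u_1-t)^+d\omega_\zeta$. The subharmonic function $v-C^2H_t$ is at most $C^2t$, and its upper limits on $\partial\Omega$ are nonpositive. Hence $v\le C^2H_t$. Letting $t\to\infty$ gives $v\le0$, a contradiction.
\end{proof}

\section{Connections with Carleman's condition and with the location of the zeros}\label{explicit}

We now verify (J) from the growth of $f$. Let $M(r)=\max_{|z|=r}|f(z)|$ and $\rho_n=(s_{2n}/s_{2n-2})^{1/2}$. The sequence $\rho_n$ increases to infinity.

\begin{theorem}\label{t3}
Let $f$ be tempered and satisfy one of the following conditions:
\begin{itemize}
\item[(i)] $\displaystyle\sum_{n\ge1}\ \sup_{r>\rho_n}\frac{\log(r/\rho_n)}{\log(2+M(r))}=\infty$;
\item[(ii)] $\log M(r)=O(r^\alpha)$ and $\sum_{n\ge1}s_{2n}^{-\alpha/(2n)}=\infty$ for some $\alpha\in(0,1)$;
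\item[(iii)] $\log|f(x)|\ge c\log M(|x|)$ for large real $|x|$.
\end{itemize}
Then $f$ is in Case I if and only if $\sum y_n=\infty$.
\end{theorem}

\begin{proof}
By Theorem \ref{t2} it suffices to prove (J).

Assume (i). Multiplying $f$ by a constant, we may suppose that $u\ge1$. Choose $r_n>\rho_n$ so that the numbers $\varepsilon_n=\log(r_n/\rho_n)/\log M(r_n)$ have infinite sum. Define
\[
v_n(z)=\begin{cases}\max\{\varepsilon_nu(z),\ \log(|z|/\rho_n)\},&|z|\le r_n,\\ \log(|z|/\rho_n),&|z|>r_n.\end{cases}
\]
Since $\varepsilon_nu\le\log(r_n/\rho_n)$ on $|z|=r_n$, the function $v_n$ is subharmonic. Up to a constant, it is the logarithmic potential of a compactly supported probability measure.

Let $\sigma$ be a Jensen measure for $\zeta$ with $\int u\,d\sigma<\infty$. Fubini's theorem gives $v_n(\zeta)\le\int v_n\,d\sigma$. Once $r_n>|\zeta|$, it follows that
\[
\varepsilon_n\Big(u(\zeta)-\int u\,d\sigma\Big)\le\int\log^+\frac{|x|}{\rho_n}\,d\sigma .
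\]
The right sides have a finite sum. Indeed, by \eqref{p},
\[
\sum_{n\ge1}\log^+\frac{|x|}{\rho_n}=\frac12\max_{n\ge0}\log\frac{s_0x^{2n}}{s_{2n}}\le u(x)+C\log\ab x .
\]
As $\sum\varepsilon_n=\infty$, we conclude that $u(\zeta)\le\int u\,d\sigma$.

Assume (ii). Carleman's inequality $\sum(a_1\cdots a_n)^{1/n}\le e\sum a_n$, applied to $a_n=\rho_n^{-\alpha}$, gives $\sum\rho_n^{-\alpha}=\infty$. Taking $r=e\rho_n$ we obtain (i).

Assume (iii). The Fej\'er means of the Taylor series of $\bar f$ are bounded by $M(|z|)$, so Lemma \ref{fatou} applies.
\end{proof}

\begin{remark}
Every finite product of functions $\cos(\beta\sqrt z)$ with $-\pi/2<\arg\beta<0$ satisfies (iii) and is in Case I. A single factor is the example of Ismail and Valent, for which \cite{Kuz} relied on the explicit computation of $B$ and $D$ in \cite{IV}. In the other example of \cite{Kuz}, the Pick function $-d/b=i(1-\Theta)/(1+\Theta)$ has a linear term. This forces $1+\Theta(iy)=O(1/y)$, and hence $\sum y_n<\infty$.
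\end{remark}

In the constructions below we use the following observation. If $f$ has genus zero, has all its zeros in $\Hp$, and grows faster than every power on $\R$, then $f\in\cM$. Indeed, $|f(x-iy)|\ge|f(x)|$ for $y\ge0$, and the Phragm\'en--Lindel\"of principle applies to $z^k/f$ in $\Hm$.

Our next result shows that condition (ii) is best possible for every $\alpha$. It also shows that (J) cannot be omitted from Theorem \ref{t2}.

\begin{theorem}\label{t4}
Let $0<\alpha<1$, and let $S_0=1,S_1,\dots$ be a positive log-convex sequence with $\sum S_n^{-\alpha/(2n)}<\infty$. There is a tempered $f\in\cM$ in Case II such that $\sum y_n=\infty$, $\log M(r)=O(r^\alpha)$, and $s_{2n}\le S_n$ for all $n$.
\end{theorem}

\begin{proof}
Put $\tau_n=(S_n/S_{n-1})^{1/2}$. By log-convexity $\tau_n\ge S_n^{1/(2n)}$, so $\sum\tau_n^{-\alpha}<\infty$.

Let $q=-2^{1/\alpha}$, $\beta=1-q/2>2$ and $\Pi(t)=t^2-\beta(\beta-1)$. The interval $I=[-\beta,\beta]$ satisfies $\Pi^{-1}(I)\subset I$, and $q/2$ is a fixed point of $\Pi$ with multiplier $q$. We use the following standard facts \cite{CG}. The Julia set $J$ of $\Pi$ is a Cantor subset of $I$. Its Green function $G_J$ with pole at infinity is H\"older continuous and satisfies
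\[
G_J\circ\Pi=2G_J,\qquad G_J(t)=\log^+|t|+O(1).
\]
There is a real entire function $\Psi$ with $\Psi(qz)=\Pi(\Psi(z))$, $\Psi(0)=q/2$ and $\Psi'(0)=1$.

If $\Psi(z)\in I$, then $\Psi(z/q^k)\in I$ for all $k\ge0$. Since $\Psi$ is univalent near $0$, this forces $z\in\R$. Hence $h=G_J\circ\Psi$ vanishes on the closed set $E=\Psi^{-1}(J)$, which is nowhere dense in $\R$, and is positive and harmonic elsewhere. It satisfies $h(qz)=2h(z)$, so $h(z)\le C\ab z^\alpha$.

Choose $r_0>1$ with $\pm r_0\notin E$. Then $h\ge c2^k$ on the circle $|z|=r_0|q|^k$. By the maximum principle, this circle has harmonic measure $O(2^{-k})$ at $i$ in the domain $\{|z|<r_0|q|^k\}\setminus E$. So the harmonic measure $\sigma$ of $\C\setminus E$ at $i$ satisfies
\begin{equation}\label{tail}
\sigma\{|x|>r\}\le Cr^{-\alpha}.
\end{equation}
It is a Jensen measure for $i$. To see this, apply the sub-mean inequality to $\log|Q|$ in these domains; the circles contribute $O(k2^{-k})$.

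H\"older continuity and scaling give $\eta\in(0,\alpha)$ such that $h(x+i\varepsilon)\le C\varepsilon^\eta\ab x^{\alpha-\eta}$ for $x\in E$ and $0<\varepsilon\le1$. By \eqref{tail} we can fix $\varepsilon>0$ with
\[
\int h(x+i\varepsilon)\,d\sigma<h(i+i\varepsilon).
\]
For a large integer $j$ define
\[
f(z)=(z-i)^3\,\Psi\big(q^j(z-i\varepsilon)\big)\prod_{n\ge1}(1+iz/\tau_n).
\]
By \eqref{tail}, $\int\log(1+|x|/\tau)\,d\sigma\le C\tau^{-\alpha}$. Therefore
\[
\int\log|f|\,d\sigma\le2^j\int h(x+i\varepsilon)\,d\sigma+C,\qquad\log|\bar f(i)|\ge2^jh(i+i\varepsilon)-C,
\]
with $C$ independent of $j$. Fix $j$ so large that (J) fails.

The zeros of $f$ lie on the line $\im z=\varepsilon$ or on the positive imaginary axis. Clearly $\sum y_n=\infty$ and $\log M(r)=O(r^\alpha)$. The Green function $G_I$ of $\C\setminus I$ satisfies $G_I(t)\le C|t|$, and $G_I\circ\Psi$ is positive and harmonic in each half-plane. Harnack's inequality gives $|\Psi(q^j(x-i\varepsilon))|\ge c\ab x^{-2}$. Hence
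\[
|f(x)|\ge c\ab x\,|x|^n/(\tau_1\cdots\tau_n)\qquad\text{for all }n\ge0 .
\]
Thus $f\in\cM$, $f$ is tempered, and $s_{2n}\le CS_n$. Multiplying $f$ by a constant gives $s_{2n}\le S_n$. By Theorem \ref{t2}, $f$ is in Case II.
\end{proof}

We next ask when the location of the zeros alone guarantees Case I.

\begin{theorem}\label{t5}
Let $\Delta\subset\{\im z\ge1\}$. Every $f\in\cM$ with all its zeros in $\Delta$ is in Case I if and only if
\begin{equation}\label{region}
\sup_{z\in\Delta}\frac{(\re z)^2}{\im z\,\log\ab z}<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Assume \eqref{region}, and let $f\in\cM$ have its zeros in $\Delta$. Then $|z_n|\le Cy_n$, so the Blaschke condition gives $\sum1/|z_n|<\infty$. Thus $f$ is tempered and $\sum y_n=\infty$. Considering separately $x_n^2\le|z_n|$ and $x_n^2>|z_n|$, we also get $x_n^2\le C|z_n|\log\ab{x_n}$.

For real $x$ we have $|1-x/z_n|\ge y_n/|z_n|\ge c$, and $|1-x/z_n|<1$ only if $|x|<2|x_n|$. In that case, since $t/\log\ab t$ increases for $t\ge0$,
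\[
-\log\Big|1-\frac x{z_n}\Big|\le C\frac{|x||x_n|}{|z_n|^2}\le C\frac{x_n^2\log\ab x}{|z_n|^2\log\ab{x_n}}\le C\frac{\log\ab x}{|z_n|}.
\]
The partial products of $\bar f$ are therefore bounded on $\R$ by $|f(x)|\ab x^C$. Lemma \ref{fatou} and Theorem \ref{t2} give Case I.

Now assume that \eqref{region} fails. Then $\Delta$ contains points $\xi$ with $|\re\xi|$ arbitrarily large and $|\xi|\log\ab\xi/(\re\xi)^2$ arbitrarily small. For $\xi\in\Delta$ and real $|x|\ge1$ we have
\begin{equation}\label{factor}
|1-x/\xi|\ge1/(2|x|).
\end{equation}
Start with $Q_0=(1-z/\xi_0)^3$, where $\xi_0\in\Delta$. Suppose that a polynomial $Q_{k-1}$ of degree at least $k+2$, and real numbers $t_1,\dots,t_{k-1}$, have been chosen. Take $X_k\ge2|t_1\cdots t_{k-1}|$ (so $X_1\ge2$) such that $|Q_{k-1}(z)|\ge2|z|^{k+1}$ for $|z|\ge X_k$. For $\xi_k\in\Delta$ with $|\re\xi_k|\ge X_k$, let $m_k$ be the largest integer $m$ such that
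\[
|Q_{k-1}(x)|\,|1-x/\xi_k|^m\ge|x|^{k/2}\qquad\text{for all real }|x|\ge X_k .
\]
By \eqref{factor}, $m=1$ is admissible. Testing at $x=\re\xi_k$ shows that
\[
m_k\frac{(\re\xi_k)^2}{2|\xi_k|^2}\le C_k\log\ab{\xi_k},
\]
where $C_k$ does not depend on $\xi_k$. So we can choose $\xi_k$ with $m_kX_k/|\xi_k|\le2^{-k-3}$. Put $Q_k=Q_{k-1}(1-z/\xi_k)^{m_k}$. By the maximality of $m_k$ and \eqref{factor}, there is a real $t_k$ with $|t_k|\ge X_k$ and $|Q_k(t_k)|\le2|t_k|^{k/2+1}$.

The limit $f=\lim Q_k$ has genus zero, and $\frac12\le|f/Q_k|\le2$ for $|z|\le X_{k+1}$. Hence $|f(x)|\ge\frac12|x|^{k/2}$ for $X_k\le|x|\le X_{k+1}$. So $f\in\cM$, and $f$ is tempered. Moreover,
\[
|f(t_k)|\le4|t_k|^{k/2+1},\qquad|\bar f(iX_{k+1})|\ge X_{k+1}^{k+2}.
\]
The lacunary product $F=\prod(1-z/t_k)$ satisfies
\[
|F'(t_k)|\ge c|t_k|^{k-3},\qquad|F(iX_{k+1})|\le CX_{k+1}^k .
\]
By \eqref{p}, $\sum K(t_k,t_k)^{1/2}/|F'(t_k)|<\infty$. For a polynomial $Q$, the residue theorem on the circles $|z|=\frac32|t_k|$ gives
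\[
\Big|\frac{Q(iy)}{F(iy)}\Big|=\Big|\sum_k\frac{Q(t_k)}{F'(t_k)(iy-t_k)}\Big|\le\frac{C\|Q\|}y,\qquad y\ge1 .
\]
In Case I this bound would extend to $\bar f/(z-\bar\xi_0)\in\cH$, giving $|\bar f(iy)|\le C|F(iy)|$. That is false at $y=X_{k+1}$ for large $k$.
\end{proof}

Finally, we show that the power in the definition of a tempered function cannot be allowed to grow, however slowly.

\begin{proposition}\label{wild}
Let $1\le N_n\le\sqrt n$ and $N_n\to\infty$. There is $f\in\cM$ whose zeros are the points $z_n=2^n+i2^{-nN_n}$, $n\ge1$, together with a sequence $i\tau_k$, $\tau_k\to+\infty$, such that $f$ satisfies condition {\rm(iii)} of Theorem \ref{t3} and has property {\rm(J)}, but is in Case II.
\end{proposition}

\begin{proof}
Put $f_1=\prod(1-z/z_n)$ and $f_2=\prod(1+iz/\tau_k)$. Since $N_n\to\infty$, we can choose $\tau_k$ growing so fast that $|f_2(z)|\le C2^{nN_n/4}$ for $|z|\le2^{n+1}$ and all $n$. Let $f=f_1f_2$. For large real $|x|$, both $\log|f(x)|$ and $\log M(|x|)$ equal
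\[
\frac{\log^2|x|}{2\log2}+O(\log^{3/2}|x|).
\]
Thus $f\in\cM$ and (iii) holds. The Fej\'er means and Lemma \ref{fatou} give (J).

With $y_n=2^{-nN_n}$ we have
\[
\frac{|\bar f_1(z_n)|}{|f_1'(z_n)|}=2y_n\prod_{k\ne n}\frac{|z_n-\bar z_k|}{|z_n-z_k|}\le Cy_n .
\]
By \eqref{K}, it follows that
\[
\frac{K(z_n,z_n)^{1/2}}{|f_1'(z_n)|}\le Cy_n^{1/2}|\bar f_2(z_n)|\le C2^{-n/4}.
\]
So $G\mapsto\sum G(z_n)/f_1'(z_n)$ is a bounded functional on $\cH$. It vanishes on the polynomials, by the residue theorem on the circles $|z|=3\cdot2^m$. At $f/(z-z_1)\in\cH$ it takes the value $f_2(z_1)\ne0$. Hence $f$ is in Case II.
\end{proof}

The imaginary parts of the zeros in this example have infinite sum, so both Theorem \ref{t2} and Theorem \ref{t3} fail without temperedness. It remains open to find a criterion of comparable simplicity for zeros that approach the real axis faster than every power.

\end{document}
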